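\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exm}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\ccap}{\operatorname{cap}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[A Wiener-type criterion for touching plates]{A Wiener-type criterion in minimum Riesz energy problems for a condenser with touching plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a relatively closed subset of a domain $D\subset\R^n$, $n\ge3$, and let $0<\alpha\le2$. We give necessary and sufficient geometric conditions for the solvability of the minimum $\alpha$-Riesz energy problem for the condenser $(F,\R^n\setminus D)$. The plates may touch along an arbitrary set, and nothing is assumed about them at infinity. The main condition is the convergence of a Wiener-type integral of squared capacities of local condensers. For an arbitrary upper constraint we characterize in the same way the solvability for all external fields, both in this problem and in the associated $\alpha$-Green problem. For two tangent spheres and $\alpha>1$, the criterion shows that a Riesz minimizer exists exactly when $3\alpha<n+2$.
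\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to decide when two touching conductors can hold opposite unit charges in equilibrium. The conductors are a relatively closed subset $F$ of a domain $D\subset\R^n$ and the complement $Y:=\R^n\setminus D$. The charges interact through the kernel $|x-y|^{\alpha-n}$, $0<\alpha\le2$, and the charge on $F$ may be subject to an external field and to an upper constraint.

This problem was posed by Dragnev, Hardin, Saff and Zorii \cite{DHSZ}, together with its counterpart for the $\alpha$-Green kernel $g$ of $D$. Their main results \cite[Theorems~5.1, 5.2, 5.4]{DHSZ} assert that the Green problem is solvable if the constraint is bounded, or if $F$ has finite Green capacity and, for $\alpha<2$, approaches $\partial D$ at one point at most. They assert the same for the Riesz problem when $Y$ is not thin at infinity. The one-point restriction became unnecessary when Fuglede and Zorii proved that $g$ is perfect \cite{FZ}. The assertion on the Riesz problem, however, turned out to need further hypotheses, because a bounded measure of finite Green energy may have infinite Riesz energy \cite{DFHSZ}. Even the Green equilibrium measure of $F$ may do so \cite[Example~10.1]{FZ3}.

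Later work has followed two routes. In \cite{DFHSZ} the Riesz problem is solved for bounded constraints of finite Riesz energy, with $Y$ not thin at infinity. In \cite{FZ2,FZ3,Z19} the energy is replaced by a weaker one, which changes the problem. To our knowledge, a geometric criterion for the original problem has been available only for plates at a positive distance from each other \cite{Z89}.

We obtain such a criterion for arbitrary plates. In the unconstrained case, the missing condition is
\begin{equation}\label{intro}
\int_0^\infty\!\!\int_{\R^n}\Bigl[\ccap\bigl(F\cap B(x,r),\,Y\cap B(x,r)\bigr)\Bigr]^2\,\frac{dx\,dr}{r^{2n-\alpha+1}}<\infty,
\end{equation}
where $\ccap$ is the capacity of a condenser. A constraint is taken into account by allowing any part of $F$ to be discarded at the price of its constraint mass. The same device gives a necessary and sufficient condition in the Green problem, whose extreme cases are the two sufficient conditions of \cite{DHSZ}.

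The main step is a two-sided estimate: the Riesz energy of the Green equilibrium measure is comparable to its Green energy plus the integral \eqref{intro}, with constants depending only on $n$ and $\alpha$.

The next section collects the background. The problems are stated in Section~\ref{s-pr}, which ends with a plan of the paper, and the results are stated in Section~\ref{s-crit}.

\section{Basic notions and known results}

\subsection{Energies and capacities}
Fix $n\ge3$, $\alpha\in(0,2]$, and $D$, $F$, $Y$ as above. The index $\kappa=\alpha$ refers to the Riesz kernel on $\R^n$, and $\kappa=g$ to the $\alpha$-Green kernel on $D$. We write $U^\mu_\kappa$ for the potential, $\|\mu\|^2_\kappa$ for the energy, $C_\kappa$ for the capacity, and $\langle v,\mu\rangle:=\int v\,d\mu$. The pre-Hilbert space $\E_\kappa$ consists of the signed Radon measures $\mu$ for which $|\mu|$ has finite energy. Its norm topology is called \emph{strong}. By $\E^+_\kappa$ we denote its positive cone, and by $\E^+_\kappa(A)$ the part of this cone carried by $A$.

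Sets of zero Riesz capacity are called \emph{polar}, and ``n.e.'' means outside a polar set. We assume that $F$ and $Y$ are not polar. We have $0<g(x,y)\le|x-y|^{\alpha-n}$, and a measure with compact support in $D$ belongs to $\E_g$ if and only if it belongs to $\E_\alpha$ \cite[Lemma~3.6]{DFHSZ}. The kernel $g$ is \emph{perfect}: $\E_g^+$ is strongly complete, and strong convergence in $\E_g^+$ implies vague convergence \cite[Theorem~4.11]{FZ}.

The sign $\lesssim$ hides a constant depending only on $n$ and $\alpha$.

\subsection{The Dirichlet space}
For the facts in this subsection see \cite[Sections~1.5, 2.1, 2.2, 4.4]{FOT}. Put
\[
\Gamma(v):=c_0|\nabla v|^2\quad(\alpha=2),\qquad
\Gamma(v)(x):=c_0\int\frac{(v(x)-v(y))^2}{|x-y|^{n+\alpha}}\,dy\quad(\alpha<2),
\]
and $\|v\|^2:=\int\Gamma(v)\,dx$, with inner product $(\cdot,\cdot)$. Let $H$ be the Hilbert space of all $v\in L^{2n/(n-\alpha)}$ with $\|v\|<\infty$. The Sobolev inequality holds in $H$, and $C_c^\infty(\R^n)$ is dense. We always take quasicontinuous representatives; a convergent sequence then has an n.e.\ convergent subsequence. The closure of $C_c^\infty(D)$ is $H_0:=\{v\in H: v=0\text{ n.e.\ on }Y\}$.

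Bounded elements of $H$ form an algebra. Truncation does not increase the seminorm $\|\cdot\|$ on $H+\R$, and
\begin{equation}\label{markov}
(v^+,v^-)\le0,\qquad\|(v-t)^+\|^2\le\bigl(v,(v-t)^+\bigr)\qquad(v\in H,\ t\ge0).
\end{equation}
Green potentials are extended by zero to $Y$. With the proper choice of $c_0=c_0(n,\alpha)$,
\begin{equation}\label{dual}
\begin{aligned}
U_\alpha^\mu&\in H,&(U_\alpha^\mu,v)&=\langle v,\mu\rangle&&(\mu\in\E_\alpha,\ v\in H),\\
U_g^\mu&\in H_0,&(U_g^\mu,v)&=\langle v,\mu\rangle&&(\mu\in\E_g,\ v\in H_0).
\end{aligned}
\end{equation}
For a Borel set $A$, the capacity $C_\alpha(A)$ is the infimum of $\|v\|^2$ over $v\in H$ with $v\ge1$ n.e.\ on $A$. The same holds for $C_g$ with $H_0$ in place of $H$. We shall use three further facts.
\begin{itemize}
\item[(P1)] If $\mu\in\E_\kappa$, $t\ge0$, and $U_\kappa^\mu\le t$ holds $\mu^+$-a.e., then it holds n.e. This follows from \eqref{markov} and \eqref{dual}.
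\item[(P2)] If $\mu_j\in\E^+_\alpha$ are bounded in norm and tend to $\mu$ vaguely in $\R^n$, then $\mu\in\E_\alpha^+$ and $\langle v,\mu_j\rangle\to\langle v,\mu\rangle$ for all $v\in H$. This follows from the density of $C_c^\infty(\R^n)$.
\item[(P3)] A nonzero positive Radon measure on $D$ which charges no polar set majorizes a nonzero compactly supported measure in $\E_g^+$ \cite[Theorem~2.2.4]{FOT}.
\end{itemize}

\subsection{Balayage and thinness at infinity}\label{s-bal}
Let $\nu'$ denote the $\alpha$-Riesz balayage of $\nu$ onto $Y$. If $\nu\in\E^+_\alpha(D)$, then $\nu'\in\E_\alpha^+(Y)$ and
\begin{equation}\label{bal}
U_\alpha^{\nu-\nu'}=U_g^\nu\ \text{ n.e.\ on }\R^n,\qquad
\|\nu\|_g^2=\|\nu-\nu'\|^2_\alpha=\|\nu\|_\alpha^2-\|\nu'\|_\alpha^2
\end{equation}
\cite[Section~3]{DFHSZ}. With $\varepsilon_x$ the Dirac measure at $x\in D$, put
\[
h(x):=1-\varepsilon_x'(Y)\in[0,1],\qquad\beta:=1/C_\alpha(Y)\in[0,\infty).
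\]
Then $\nu'(Y)=\langle1-h,\nu\rangle$. If $Y$ is not $\alpha$-thin at infinity, then $h\equiv0$ and $\beta=0$; otherwise $h>0$ throughout $D$. If $\beta>0$, then $h=1-U_\alpha^{\gamma_Y}$ is continuous on $D$. Here $\gamma_Y\in\E^+_\alpha(Y)$ is the equilibrium measure, so that $U_\alpha^{\gamma_Y}=1$ n.e.\ on $Y$ and $\gamma_Y(Y)=\|\gamma_Y\|^2_\alpha=1/\beta$. See \cite[Theorems~8.6, 8.7]{Zbal} and \cite[Section~1]{Z25}.

If compact sets $K_j$ exhaust $F$, their Riesz equilibrium potentials increase to a function $u_F\le1$, which does not depend on the exhaustion. It is the probability that the symmetric $\alpha$-stable process hits $F$.

\subsection{Condensers}
For disjoint Borel sets $A_1$, $A_2$ put
\[
\ccap(A_1,A_2):=\inf\bigl\{\|v\|^2:\ v\in H+\R,\ v\ge1\text{ n.e.\ on }A_1,\ v\le0\text{ n.e.\ on }A_2\bigr\}.
\]
By truncation it suffices to use functions with $0\le v\le1$, which we call \emph{test functions}. They have the form $v=a+v_0$ with $a\in[0,1]$ and $v_0\in H$.

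\section{The Riesz and Green minimum energy problems}\label{s-pr}

An \emph{external field} is a function on $F$ of the form
\[
f=f_1+U_g^\zeta,\qquad f_1:F\to[0,\infty]\text{ lower semicontinuous},\quad\zeta\in\E_g.
\]
This covers Case~I ($\zeta=0$) and Case~II ($f_1=0$) of \cite{DHSZ}. For compact $F$, negative values of $f_1$ are removed by adding a constant.

A \emph{constraint} $\sigma$ is either a positive Radon measure on $D$, carried by $F$, which charges no polar set and has $\sigma(F)>1$, or the symbol $\infty$.\footnote{The part of a measure carried by a polar set has no effect as a constraint. If the remaining part has mass at most $1$, there is at most one admissible charge on $F$.} We identify $\sigma=\infty$ with the measure on $F$ that is zero on polar sets and infinite on all other Borel sets. Put
\[
\K:=\{\nu\in\E_g^+(F):\ \nu\le\sigma\},\qquad\K_1:=\{\nu\in\K:\ \nu(F)=1\}.
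\]
The set $\K$ is convex and strongly complete. By (P3) and exhaustion, $\K_1$ contains a compactly supported measure, so $\K_1\cap\E_\alpha\ne\varnothing$.

\begin{problem}\label{pR}
Minimize $\|\nu-\theta\|_\alpha^2+2\langle f,\nu\rangle$ over all $\nu\in\K_1\cap\E_\alpha$ and $\theta\in\E_\alpha^+(Y)$ with $\theta(Y)=1$.
\end{problem}

\begin{problem}\label{pG}
Minimize $G(\nu):=\|\nu\|_g^2+2\langle f,\nu\rangle$ over all $\nu\in\K_1$.
\end{problem}

As in \cite{DHSZ}, each problem is posed only for those fields for which its infimum is less than $+\infty$, and ``every field'' is understood accordingly. A problem is \emph{solvable} if the infimum is attained. The solution is then unique by strict convexity.

Section~\ref{s-aux} contains four lemmas, and Section~\ref{s-crit} the criteria. Problem~\ref{pG} is treated in Section~\ref{s-green}. The main estimate is proved in Section~\ref{s-key} and applied to the equilibrium measure in Section~\ref{s-eq}. The criteria for Problem~\ref{pR} are proved in Sections~\ref{s-main}--\ref{s-all} and illustrated in Section~\ref{s-ex}.

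\section{Auxiliary assertions}\label{s-aux}

\begin{lemma}\label{l-ex}
Let $\mathcal C\subset\K$ be convex and strongly closed. Let $L:\mathcal C\to(-\infty,\infty]$ be convex, strongly lower semicontinuous and not identically $\infty$, with $L(\nu)\ge-M(1+\|\nu\|_g)$ for some $M$. Then $\|\nu\|_g^2+L(\nu)$ has a unique minimizer on $\mathcal C$.
\end{lemma}

\begin{proof}
The infimum is finite. By the parallelogram identity every minimizing sequence is Cauchy, and its limit is a minimizer.
\end{proof}

The functional $\nu\mapsto\langle f,\nu\rangle$ has the required semicontinuity and lower bound. The next lemma is a form of the usual variational inequalities; compare \cite{DS} and \cite[Theorem~6.1]{DHSZ}.

\begin{lemma}\label{l-var}
{\rm(a)} Let $V=f_1+v+b$, where $v\in H_0$ and $b$ is a bounded Borel function. Let $\lambda\in\K_1$ satisfy $\langle f_1,\lambda\rangle<\infty$ and $\langle V,\nu-\lambda\rangle\ge0$ for all $\nu\in\K_1$. If $w$ is the $\lambda$-essential supremum of $V$, then $\lambda=\sigma$ on $F\cap\{V<w\}$. If $w=\infty$, then $f_1\not\equiv0$, and $\lambda$ is the only $\nu\in\K_1$ with $\langle f_1,\nu\rangle<\infty$.

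{\rm(b)} Let $\psi$ be integrable with respect to every $\nu\in\K$, and let $\lambda$ minimize $\|\nu\|^2_g-2\langle\psi,\nu\rangle$ on $\K$. Then $U_g^\lambda\le\psi$ $\lambda$-a.e., and $\lambda=\sigma$ on $F\cap\{U_g^\lambda<\psi\}$.
\end{lemma}

\begin{proof}
If $\lambda\ne\sigma$ on a Borel set $A\subset F$, there is a bounded nonzero $\tau\in\E_g^+(A)$ with $\lambda+\tau\le\sigma$. This follows from (P3), or, for $\sigma=\infty$, from the fact that $A$ is not polar.

(a) Suppose that $\lambda\ne\sigma$ on $A=F\cap\{V\le t\}$ for some $t<w$. Since $\lambda(\{V>t\})>0$, there are $s_1,s_2\in(0,1]$ with $\nu:=\lambda+s_1\tau-s_2\lambda|_{\{V>t\}}\in\K_1$. Then $\langle V,\nu-\lambda\rangle=\langle V-t,\nu-\lambda\rangle<0$, a contradiction.

If $w=\infty$, we get $\lambda=\sigma$ on $\{f_1<\infty\}$. Thus $f_1\not\equiv0$, because $\sigma(F)>1$. Any $\nu\in\K_1$ with $\langle f_1,\nu\rangle<\infty$ then satisfies $\nu\le\lambda$, so $\nu=\lambda$.

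(b) Vary $\lambda$ in the directions $-\lambda|_{\{U_g^\lambda>\psi\}}$ and $\tau$, with $A=F\cap\{U_g^\lambda<\psi\}$.
\end{proof}

We next eliminate the negative charge. For $Y$ not thin at infinity, this idea is due to \cite[Lemma~4.2]{DHSZ} and \cite{DFHSZ}. Put
\[
\widehat G(\nu):=G(\nu)+\beta\langle h,\nu\rangle^2,
\]
and consider the following condition, which goes back to \cite{Z89}:
\begin{itemize}
\item[(T)] \emph{either $C_\alpha(Y)<\infty$, or $Y$ is not $\alpha$-thin at infinity.}
\end{itemize}

\begin{lemma}\label{l-red}
Problem~{\rm\ref{pR}} is solvable if and only if {\rm(T)} holds and $\widehat G$ has a minimizer $\lambda$ on $\K_1$ which belongs to $\E_\alpha$. The solution is then $\nu=\lambda$, $\theta=\lambda'+\beta\langle h,\lambda\rangle\gamma_Y$, the last term being omitted if $\beta=0$.
\end{lemma}

\begin{proof}
For admissible $\nu$ and $\theta$, \eqref{bal} gives
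\[
\|\nu-\theta\|_\alpha^2=\|\nu\|_g^2+\|\theta-\nu'\|_\alpha^2,\qquad(\theta-\nu')(Y)=\langle h,\nu\rangle.
\]
If $\beta>0$, then $\langle h,\nu\rangle=\langle U_\alpha^{\gamma_Y},\theta-\nu'\rangle\le\beta^{-1/2}\|\theta-\nu'\|_\alpha$, with equality exactly for $\theta=\nu'+\beta\langle h,\nu\rangle\gamma_Y$. If $\beta=0$, then $Y$ carries probability measures $\tau$ of arbitrarily small energy. Taking $\theta=\nu'+\langle h,\nu\rangle\tau$ shows that $\inf_\theta\|\theta-\nu'\|_\alpha=0$, and this is attained exactly when $\langle h,\nu\rangle=0$. In both cases the infimum over $\theta$ in Problem~\ref{pR} equals $\widehat G(\nu)$, and it is attained if and only if (T) holds.

It remains to show that $\widehat G$ has the same infimum on $\K_1$ as on $\K_1\cap\E_\alpha$. Take distinct $\nu\in\K_1$ and $\nu_0\in\K_1\cap\E_\alpha$ at which $\widehat G$ is finite, and compact sets $K_j$ exhausting $F$. Put
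\[
\nu_j:=\min(\nu,\nu_0)+(\nu-\nu_0)^+|_{K_j}+t_j(\nu_0-\nu)^+,
\]
where $t_j\in[0,1]$ is determined by $\nu_j(F)=1$; then $t_j\to0$. Since $\nu_j\le\max(\nu,\nu_0)$ and $\nu_j\le\nu_0+\nu|_{K_j}$, we have $\nu_j\in\K_1\cap\E_\alpha$. By dominated convergence, $\widehat G(\nu_j)\to\widehat G(\nu)$.
\end{proof}

\begin{lemma}\label{l-comp}
If $\nu,\rho\in\E_g^+$ and $U_g^\nu\le U_g^\rho$ $\nu$-a.e., then $U_\alpha^\nu\le U_\alpha^\rho$ n.e., and $\|\nu\|_\alpha\le\|\rho\|_\alpha\le\infty$.
\end{lemma}

\begin{proof}
Let $s=U_\alpha^\tau$ with $\tau\in\E_\alpha^+$. For every $q\in H$, \eqref{markov} and \eqref{dual} give
\begin{equation}\label{min}
\bigl(q,\min(q,s)\bigr)-\|\min(q,s)\|^2=\bigl((q-s)^+,\,s-(q-s)^-\bigr)\ge0.
\end{equation}
Fix $t>1$ and apply this to $q_j:=jU_g^{t\rho-\nu}$. Since $s_j:=\min(q_j,s)\in H_0$, we get $\langle s_j,\nu\rangle\le t\langle s_j,\rho\rangle\le t\langle s,\rho\rangle$. Now $q_1>0$ $\nu$-a.e., so $0\le s_j\uparrow s$ $\nu$-a.e. Letting $j\to\infty$ and $t\to1$ yields $\langle U_\alpha^\nu,\tau\rangle\le\langle U_\alpha^\rho,\tau\rangle$. As $\tau$ is arbitrary, $U_\alpha^\nu\le U_\alpha^\rho$ n.e. Hence $\|\nu\|_\alpha^2\le\langle U_\alpha^\rho,\nu\rangle=\langle U_\alpha^\nu,\rho\rangle\le\|\rho\|_\alpha^2$.
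\end{proof}

\section{Criteria of solvability in terms of the plates and the constraint}\label{s-crit}

\begin{definition}
With $E$ ranging over Borel sets and $B=B(x,r)$ an open ball, put
\begin{align*}
C_g^\sigma(F)&:=\inf_{E\subset F}\,\bigl[C_g(E)+\sigma(F\setminus E)\bigr],\\
c^\sigma(x,r)&:=\inf_{E\subset F\cap B}\,\bigl[\ccap(E,Y\cap B)+\sigma\bigl((F\cap B)\setminus E\bigr)\bigr],\\
W^\sigma&:=\int_0^\infty\!\!\int_{\R^n}c^\sigma(x,r)^2\,\frac{dx\,dr}{r^{2n-\alpha+1}}.
\end{align*}
\end{definition}

The function $c^\sigma$ increases with the ball and is therefore Lebesgue measurable. For $\sigma=\infty$ we have $C_g^\sigma(F)=C_g(F)$, and $W^\sigma$ is the integral \eqref{intro}. Our conditions are
\[
\text{(C)}\quad C_g^\sigma(F)<\infty,\qquad\qquad\text{(W)}\quad W^\sigma<\infty.
\]
In Case~II, let $\nu_f$ be the minimizer of $G$ on all of $\K$, that is, the point of $\K$ nearest to $-\zeta$. Its mass may be infinite. If $f\ge0$, then $\nu_f=0$.

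\begin{theorem}\label{t-green}
If {\rm(C)} holds, then Problem~{\rm\ref{pG}} is solvable for every field. If {\rm(C)} fails, then in Case~{\rm II} it is solvable if and only if $\nu_f(F)\ge1$. In particular, {\rm(C)} is equivalent to solvability for $f=0$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{t-main}
For arbitrary $D$, $F$ and $\sigma$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] Problem~{\rm\ref{pR}} is solvable for every field in Case~{\rm I};
\item[\rm(ii)] Problem~{\rm\ref{pR}} is solvable for every field with $\zeta\in\E_\alpha$;
\item[\rm(iii)] conditions {\rm(T)}, {\rm(C)} and {\rm(W)} hold.
\end{itemize}
If $C_\alpha(Y)=\infty$, they are also equivalent to the solvability of Problem~{\rm\ref{pR}} for $f=0$.
\end{theorem}

The choice $E=\varnothing$ gives $C_g^\sigma(F)\le\sigma(F)$ and, by \eqref{wolff} below, $W^\sigma\lesssim\|\sigma\|_\alpha^2$. Thus Theorem~\ref{t-main} contains the existence theorem of \cite{DFHSZ} quoted in the Introduction. Individual fields can also be treated.

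\begin{theorem}\label{t-ind}
Let $C_\alpha(Y)=\infty$ and $f=U_g^\zeta$ with $\zeta\in\E_\alpha$. Problem~{\rm\ref{pR}} is solvable if and only if $Y$ is not $\alpha$-thin at infinity and, in addition, either $\nu_f(F)\ge1$ or both {\rm(C)} and {\rm(W)} hold.
\end{theorem}

The alternative ``finite capacity, or mass at least one'' was found by Zorii for unconstrained problems on a single set \cite{Z23}; see \cite{Z25} for the Green kernel. The measure $\nu_f$ is a constrained analogue of her pseudo-balayage.

The next theorem settles the classical condenser problem without the separation hypothesis of \cite{Z89}.

\begin{theorem}\label{t-class}
Let $\sigma=\infty$ and $f=0$. Problem~{\rm\ref{pR}} is solvable if and only if $\ccap(F,Y)<\infty$, conditions \eqref{intro} and {\rm(T)} hold, and either $C_\alpha(F)<\infty$ or $u_F=1$ n.e.\ on $Y$.
\end{theorem}

Finally, \cite{DHSZ} admits sources $\zeta$ having only finite Green energy. For this larger class of fields the answer is as follows.

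\begin{theorem}\label{t-all}
Problem~{\rm\ref{pR}} is solvable for every field if and only if {\rm(T)} holds and there are a Borel set $E\subset F$ and $M<\infty$ such that $\sigma|_{F\setminus E}$ has finite mass and finite Riesz energy, and
\begin{equation}\label{capcomp}
C_g(K)\le M\min\{1,C_\alpha(K)\}\quad\text{for all compact }K\subset E.
\end{equation}
\end{theorem}

\begin{remark}
If (iii) fails, Problem~\ref{pR} may still be solvable for particular fields. Outside the situations of Theorems~\ref{t-ind} and~\ref{t-class}, we describe those fields only through Lemma~\ref{l-red}. The proofs use the maximum principle and do not apply to $\alpha>2$.
\end{remark}

\section{Proof of Theorem~\ref{t-green}}\label{s-green}

\begin{lemma}\label{l-tight}
Assume {\rm(C)}. Then $\nu(F)\le M(1+\|\nu\|_g)$ on $\K$ for some $M$, and $\nu\mapsto\langle\psi,\nu\rangle$ is strongly continuous on $\K$ for every bounded continuous $\psi$ on $D$. In particular, $\K_1$ is strongly closed.
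\end{lemma}

\begin{proof}
Choose $E\subset F$ and $v\in H_0$ with $\sigma(F\setminus E)<\infty$ and $v\ge1$ n.e.\ on $E$. For $\nu\in\K$ we have $\nu(F)\le\|v\|\|\nu\|_g+\sigma(F\setminus E)$.

Given $\varepsilon>0$, take $\varphi\in C_c^\infty(D)$ with $\|v-\varphi\|<\varepsilon$. Take a compact $K\subset D$ containing its support, with $\sigma(F\setminus(E\cup K))<\varepsilon$. Then
\[
\nu(D\setminus K)\le\langle|v-\varphi|,\nu\rangle+\varepsilon\le\varepsilon(\|\nu\|_g+1).
\]
So a strongly convergent sequence in $\K$ is tight as well as vaguely convergent.
\end{proof}

\begin{lemma}\label{l-alt}
Let $f=U_g^\zeta$.

{\rm(a)} If $\nu_f(F)\ge1$, then Problem~{\rm\ref{pG}} has a solution $\lambda$, and $U_g^\lambda\le U_g^{\zeta^-}$ $\lambda$-a.e.

{\rm(b)} If $\nu_f(F)<1$ and $\lambda$ solves Problem~{\rm\ref{pG}}, then {\rm(C)} holds, and there is $w\in(0,\infty)$ such that $\lambda=\sigma$ on $F\cap\{U_g^{\lambda+\zeta^+}<w\}$.
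\end{lemma}

\begin{proof}
(a) Let $\lambda$ minimize $G$ on the strongly closed convex set $\{\nu\in\K:\nu(F)\le1\}$. Suppose that $\lambda(F)<1$. By convexity, $G(\lambda)\le G(\nu)$ for all bounded $\nu\in\K$, and these are strongly dense in $\K$. Hence $\lambda=\nu_f$, a contradiction. So $\lambda$ solves Problem~\ref{pG}. Removing mass from $\lambda$ cannot decrease $G$, which gives $U_g^{\lambda+\zeta}\le0$ $\lambda$-a.e.

(b) Apply Lemma~\ref{l-var}(a) with $V=U_g^{\lambda+\zeta}$; the number $w$ is finite. We have $\lambda=0$ on $\{V>w\}$ and $\nu_f\le\lambda$ on $\{V<w\}$. Therefore
\[
2w\bigl(\nu_f(F)-1\bigr)\le2\langle V,\nu_f-\lambda\rangle\le G(\nu_f)-G(\lambda)<0,
\]
so $w>0$. The set $E:=F\cap\{U_g^{\lambda+\zeta^+}\ge w\}$ has finite Green capacity, and $\sigma=\lambda$ on $F\setminus E$. This gives (C).
\end{proof}

The first assertion of Theorem~\ref{t-green} follows from Lemmas~\ref{l-ex} and~\ref{l-tight}, and the second from Lemma~\ref{l-alt}.\qed

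\section{Riesz energy and local capacities}\label{s-key}

Let $\|\cdot\|_\Lambda$ be the $L^2$-norm for the measure $d\Lambda:=r^{\alpha-2n-1}dx\,dr$ on $\R^n\times(0,\infty)$. Let $\varphi\ge0$ be a bounded radial Borel function with compact support and positive integral, and put $\varphi_{x,r}(y):=\varphi((y-x)/r)$. By scaling,
\[
\int\varphi_{x,r}(y)\varphi_{x,r}(y')\,d\Lambda=\int_0^\infty(\varphi*\varphi)\Bigl(\frac{y-y'}r\Bigr)r^{\alpha-n-1}\,dr=c_\varphi|y-y'|^{\alpha-n},
\]
where $0<c_\varphi<\infty$. Hence, if $\mu\ge0$ or $\mu\in\E_\alpha$, Fubini's theorem gives
\begin{equation}\label{wolff}
\bigl\|\langle\varphi_{x,r},\mu\rangle\bigr\|_\Lambda^2=c_\varphi\|\mu\|_\alpha^2.
\end{equation}
This is the elementary quadratic case of Wolff's inequality \cite{HW}. We also need a known inequality of Gagliardo--Nirenberg type (see \cite{BM}), and include its short proof.

\begin{lemma}\label{l-gn}
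If $p\in H$ and $|p|\le1$, then $\displaystyle\iint\frac{|p(x)-p(y)|^4}{|x-y|^{n+\alpha}}\,dx\,dy\lesssim\|p\|^2$.
\end{lemma}

\begin{proof}
For $\alpha<2$ this is immediate. Let $\alpha=2$, and let $M_\omega$ be the one-dimensional maximal function of $|\nabla p|$ in the direction of a unit vector $\omega$. Then $|p(x+t\omega)-p(x)|\le\min\{2,tM_\omega(x)\}$ for almost all $x$ and $t>0$. Moreover,
\[
\int_0^\infty\min\{2,tM_\omega(x)\}^4\,t^{-3}\,dt=4M_\omega(x)^2.
\]
Integrate in $x$ and $\omega$, and apply the Hardy--Littlewood maximal theorem on lines.
\end{proof}

The next lemma is a Caccioppoli-type estimate whose right-hand side is square integrable over all balls.

\begin{lemma}\label{l-loc}
Let $\mu\in\E_\alpha$, and let $p:=U_\alpha^\mu$ satisfy $|p|\le1$ n.e. There is a function $e(x,r)\ge0$ with $\|e\|_\Lambda\lesssim\bigl\||\mu|\bigr\|_\alpha$ such that, for every ball $B=B(x,r)$:
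\begin{itemize}
\item[\rm(a)] there is $q\in H$ such that $p-q$ is constant n.e.\ on $B$ and $\|q\|^2\lesssim e(x,r)$;
\item[\rm(b)] $\langle z,\mu\rangle^2\lesssim e(x,r)\|z\|^2$ for every $z\in H$ vanishing outside $B$.
\end{itemize}
\end{lemma}

\begin{proof}
Change $p$ on a polar set so that $|p|\le1$ everywhere. For given $x$ and $r$ put
\[
u:=p-p(x),\qquad k(y):=1+|y-x|/r,\qquad O(x,r):=r^{-\alpha}\int u^2k^{-n-\alpha}\,dy,
\]
and define $e(x,r):=|\mu|(B(x,3r))+O(x,r)$. By the Cauchy--Schwarz inequality,
\[
O(x,r)^2\lesssim r^{n-2\alpha}\int u^4k^{-n-3\alpha/2}\,dy.
\]
Also $\int_0^\infty r^{-n-\alpha-1}k(y)^{-n-3\alpha/2}\,dr\lesssim|x-y|^{-n-\alpha}$. So Lemma~\ref{l-gn} gives $\|O\|_\Lambda\lesssim\|p\|=\|\mu\|_\alpha$. Together with \eqref{wolff}, this proves the bound for $\|e\|_\Lambda$.

(a) Take $\eta\in C_c^\infty(B(x,3r))$ with $0\le\eta\le1$, $\eta=1$ on $B(x,2r)$ and $|\nabla\eta|\le2/r$. Then $\Gamma(\eta)\lesssim r^{-\alpha}k^{-n-\alpha}$. Put $q:=\eta u\in H$. For $\alpha=2$ we use the identity $|\nabla q|^2=\nabla u\cdot\nabla(\eta^2u)+u^2|\nabla\eta|^2$. For $\alpha<2$ we use
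\[
(\eta_1u_1-\eta_2u_2)^2=(u_1-u_2)(\eta_1^2u_1-\eta_2^2u_2)+u_1u_2(\eta_1-\eta_2)^2,
\]
where the indices denote values at two points. In both cases,
\[
\|q\|^2\le(p,\eta^2u)+\int u^2\Gamma(\eta)\,dy=\langle\eta^2u,\mu\rangle+\int u^2\Gamma(\eta)\,dy\lesssim e(x,r).
\]

(b) We have $\langle z,\mu\rangle=(q,z)+((1-\eta)u,z)$, and the first term is controlled by (a). The second vanishes if $\alpha=2$. For $\alpha<2$, the supports of its two factors are at distance at least $r$, and
\[
\bigl|((1-\eta)u,z)\bigr|\lesssim\|z\|_{L^1}\,r^{-n-\alpha}\int|u|k^{-n-\alpha}\,dy\lesssim\|z\|_{L^1}\,r^{-(n+\alpha)/2}\,O(x,r)^{1/2}.
\]
Finally, $\|z\|_{L^1}\lesssim r^{(n+\alpha)/2}\|z\|$ by the H\"older and Sobolev inequalities.
\end{proof}

\begin{theorem}\label{t-key}
Let $\mu\in\E_\alpha$ and $|U_\alpha^\mu|\le1$ n.e.

{\rm(a)} If $\mu=\nu-\theta$ with $\nu\in\K$ and $\theta\in\E_\alpha^+(Y)$, then $\|\nu\|_\alpha^2\lesssim\|\mu\|_\alpha^2+W^\sigma$.

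{\rm(b)} Let $a<b$ and $U_\alpha^\mu\le a$ n.e.\ on $Y$. If the restriction $\rho$ of $\sigma$ to $F\cap\{U_\alpha^\mu<b\}$ belongs to $\E_\alpha$, then
\[
W^\sigma\lesssim(b-a)^{-4}\bigl\||\mu|\bigr\|_\alpha^2+\|\rho\|^2_\alpha.
\]
\end{theorem}

\begin{proof}
(a) Fix a nonzero radial $\varphi\in C_c^\infty(B(0,1))$ with $0\le\varphi\le1$. Write $\phi=\varphi_{x,r}$ and $B=B(x,r)$. Let $E\subset F\cap B$ be a Borel set, and let $v=a+v_0$ be a test function for $(E,Y\cap B)$. Since $\phi v=0$ $\theta$-a.e.,
\begin{equation}\label{test}
\langle\phi,\nu\rangle-\sigma\bigl((F\cap B)\setminus E\bigr)\le\langle\phi v,\nu\rangle=\langle\phi v,\mu\rangle=a\langle\phi,\mu\rangle+\langle\phi v_0,\mu\rangle.
\end{equation}
The norm of $\Gamma(\phi)$ in $L^{n/\alpha}$ is finite and independent of $x$ and $r$. By the H\"older and Sobolev inequalities,
\[
\|\phi v_0\|^2\le2\|v_0\|^2+2\int v_0^2\,\Gamma(\phi)\,dy\lesssim\|v\|^2.
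\]
Hence Lemma~\ref{l-loc}(b) gives $|\langle\phi v_0,\mu\rangle|\lesssim\varepsilon e(x,r)+\varepsilon^{-1}\|v\|^2$ for every $\varepsilon\in(0,1)$. Insert this into \eqref{test} and take the infimum over $v$ and $E$:
\[
\langle\varphi_{x,r},\nu\rangle\lesssim|\langle\varphi_{x,r},\mu\rangle|+\varepsilon e(x,r)+\varepsilon^{-1}c^\sigma(x,r).
\]
Now take $\|\cdot\|_\Lambda$, and use \eqref{wolff} and $|\mu|=2\nu-\mu$. This yields
\[
\|\nu\|_\alpha\lesssim\|\mu\|_\alpha+\varepsilon\|\nu\|_\alpha+\varepsilon^{-1}(W^\sigma)^{1/2}.
\]
Since $\nu=\mu^+$ has finite Riesz energy, the middle term can be absorbed for small $\varepsilon=\varepsilon(n,\alpha)$.

(b) Take $E:=F\cap B\cap\{U_\alpha^\mu\ge b\}$ and $q$ from Lemma~\ref{l-loc}(a). After adding a constant, $q/(b-a)$ is admissible in the definition of $\ccap(E,Y\cap B)$. So $c^\sigma(x,r)\lesssim(b-a)^{-2}e(x,r)+\rho(B)$, and \eqref{wolff} completes the proof.
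\end{proof}

\section{The constrained $\alpha$-Green equilibrium measure}\label{s-eq}

Assume (C). By Lemmas~\ref{l-ex} and~\ref{l-tight}, the functional $\|\nu\|_g^2-2\nu(F)$ has a unique minimizer $\gamma$ on $\K$. By Lemma~\ref{l-var}(b) and (P1),
\begin{equation}\label{gamma}
U_g^\gamma\le1\ \text{ n.e.},\qquad\gamma=\sigma\ \text{ on }F\cap\{U_g^\gamma<1\}.
\end{equation}
For $\sigma=\infty$ this is the Green equilibrium measure of $F$.

\begin{theorem}\label{t-eq}
Under {\rm(C)}, we have $\|\gamma\|_\alpha^2\lesssim\|\gamma\|_g^2+W^\sigma\lesssim\|\gamma\|_\alpha^2$. In particular, $\gamma\in\E_\alpha$ if and only if {\rm(W)} holds.
\end{theorem}

\begin{proof}
Let $K\subset F$ be compact and $\nu:=\gamma|_K$. By \eqref{bal} and \eqref{gamma}, Theorem~\ref{t-key}(a) applies to $\nu-\nu'$ and gives $\|\nu\|^2_\alpha\lesssim\|\gamma\|_g^2+W^\sigma$. Let $K$ increase to $F$ to get the first inequality. For the second we may assume $\gamma\in\E_\alpha$. Apply Theorem~\ref{t-key}(b) with $\mu=\gamma-\gamma'$, $a=0$ and $b=1$, noting that $\rho\le\gamma$ and $\|\gamma'\|_\alpha\le\|\gamma\|_\alpha$.
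\end{proof}

\begin{corollary}\label{c-nec}
Let $f=U_g^\zeta$ with $\zeta\in\E_\alpha$ and $\nu_f(F)<1$. If Problem~{\rm\ref{pG}} has a solution $\lambda\in\E_\alpha$, then {\rm(C)} and {\rm(W)} hold.
\end{corollary}

\begin{proof}
Lemma~\ref{l-alt}(b) gives (C) and a number $w>0$. Put $\rho:=(\lambda+\zeta^+)/w\in\E_\alpha^+$ and $E:=F\cap\{U_g^\rho\ge1\}$. On $F\setminus E$ we have $\gamma\le\sigma=\lambda$. On $E$ we have $U_g^\gamma\le U_g^\rho$ n.e., so $\gamma|_E\in\E_\alpha$ by Lemma~\ref{l-comp}. Hence $\gamma\in\E_\alpha$, and Theorem~\ref{t-eq} gives (W).
\end{proof}

\section{Proofs of Theorems~\ref{t-main} and~\ref{t-ind}}\label{s-main}

\subsection{Proof of Theorem~\ref{t-main}}
Clearly (ii) implies (i).

Assume (iii), and let $f$ be a field with $\zeta\in\E_\alpha$. By Lemmas~\ref{l-ex} and~\ref{l-tight}, $\widehat G$ has a minimizer $\lambda$ on $\K_1$. By Lemma~\ref{l-red}, it suffices to show that $\lambda\in\E_\alpha$. Apply Lemma~\ref{l-var}(a) with $V=U_g^\lambda+f+\beta\langle h,\lambda\rangle h$.

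If $w=\infty$, then $\lambda$ is the only element of $\K_1$ at which $G$ is finite. It belongs to $\E_\alpha$ because the infimum in Problem~\ref{pR} is finite. If $w<\infty$, then $U_g^\lambda\le w^++U_g^{\zeta^-}$ $\lambda$-a.e. With $E:=F\cap\{U_g^\gamma\ge1\}$, Lemma~\ref{l-comp} and \eqref{gamma} give
\[
\|\lambda|_E\|_\alpha\le\|w^+\gamma+\zeta^-\|_\alpha,\qquad\lambda|_{F\setminus E}\le\gamma.
\]
Since $\gamma\in\E_\alpha$ by Theorem~\ref{t-eq}, this proves (ii).

Assume (i). Then (T) holds by Lemma~\ref{l-red}. Choose $\nu_j\in\K_1$ such that $\|\nu_j\|_g^2\to m:=\inf_{\K_1}\|\nu\|_g^2$ and $\langle h,\nu_j\rangle$ converges to some $t\in[0,1]$. The field $f:=\beta t(1-h)$ is bounded, continuous and nonnegative. For this field,
\[
\widehat G(\nu)=\|\nu\|_g^2+\beta\bigl(\langle h,\nu\rangle-t\bigr)^2+\beta(2t-t^2)\qquad(\nu\in\K_1),
\]
so the infimum of $\widehat G$ is $m+\beta(2t-t^2)$. By Lemma~\ref{l-red} it is attained at some $\lambda\in\E_\alpha$, and necessarily $\|\lambda\|_g^2=m$. Corollary~\ref{c-nec} with $\zeta=0$ now gives (C) and (W).

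If $C_\alpha(Y)=\infty$, the field just used is $f=0$. This proves the last assertion.\qed

\subsection{Proof of Theorem~\ref{t-ind}}
Here $\widehat G=G$. By Lemma~\ref{l-red}, Problem~\ref{pR} is solvable exactly when $Y$ is not $\alpha$-thin at infinity and Problem~\ref{pG} has a solution in $\E_\alpha$. If $\nu_f(F)\ge1$, such a solution exists by Lemmas~\ref{l-alt}(a) and~\ref{l-comp}. If $\nu_f(F)<1$, apply Corollary~\ref{c-nec} and Theorem~\ref{t-main}.\qed

\section{Proof of Theorem~\ref{t-class}}

Let nonpolar compact sets $K_j$ exhaust $F$, and let $\gamma_j$ be their Riesz equilibrium measures. For bounded $\nu\in\E_\alpha^+$ we have
\begin{equation}\label{uF}
\langle U_\alpha^\nu,\gamma_j\rangle\uparrow\langle u_F,\nu\rangle,
\end{equation}
and the limit equals $\nu(F)$ if $\nu$ is carried by $F$.

\emph{Necessity.} Let $\mu=\nu-\theta$ be the solution. Condition (T) holds by Lemma~\ref{l-red}. Put $p:=U_\alpha^\mu$, $a:=\langle p,\theta\rangle$ and $b:=\langle p,\nu\rangle$, so that $b-a=\|\mu\|_\alpha^2>0$. Varying $\nu$ shows that $p\ge b$ n.e.\ on $F$, with equality $\nu$-a.e. Varying $\theta$ shows that $p\le a$ n.e.\ on $Y$, with equality $\theta$-a.e. By (P1) applied to $\pm\mu$,
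\begin{equation}\label{bounds}
\min(a,0)\le p\le\max(b,0)\quad\text{n.e.}
\end{equation}
Thus $\ccap(F,Y)<\infty$. Theorem~\ref{t-key}(b), applied to a multiple of $\mu$ with $\rho=0$, gives \eqref{intro}.

Suppose that $C_\alpha(F)=\infty$. Since $p\in H$, we must have $b\le0$. Then $a<0$, and so $C_\alpha(Y)<\infty$. By \eqref{bounds}, $U_\alpha^\nu\le U_\alpha^\theta$ n.e., and \eqref{uF} gives $1\le\langle u_F,\theta\rangle$. Hence $u_F=1$ $\theta$-a.e. By Lemma~\ref{l-red}, $\theta$ majorizes a positive multiple of $\gamma_Y$, so $u_F=1$ $\gamma_Y$-a.e. For $v_j:=(U_\alpha^{\gamma_Y-\gamma_j})^+$ we therefore get
\[
\|v_j\|^2\le\langle v_j,\gamma_Y\rangle\le\langle1-U_\alpha^{\gamma_j},\gamma_Y\rangle\to0.
\]
Consequently $u_F\ge U_\alpha^{\gamma_Y}=1$ n.e.\ on $Y$.

\emph{Sufficiency.} Let $v=a+v_0$ be a test function for $(F,Y)$. If $C_\alpha(F)<\infty$, multiply $v$ by a bounded element of $H$ equal to $1$ n.e.\ on $F$. The product lies in $H_0$, so $C_g(F)<\infty$ and Theorem~\ref{t-main} applies.

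Now let $C_\alpha(F)=\infty$ and $u_F=1$ n.e.\ on $Y$. Since $v_0=1-a$ n.e.\ on $F$, we have $a=1$. Then $v_0=-1$ n.e.\ on $Y$, so $C_\alpha(Y)<\infty$.

By Theorem~\ref{t-main}, the problem for $(K_j,Y)$ has a solution $\mu_j=\nu_j-\theta_j$. Comparison with normalized restrictions shows that $\|\mu_j\|_\alpha^2$ decreases to the infimum $I$ for $(F,Y)$. By Lemma~\ref{l-red}, the constants in \eqref{bounds} for $\mu_j$ satisfy
\[
a_j=-\beta\langle h,\nu_j\rangle\in[-\beta,0],\qquad b_j=a_j+\|\mu_j\|_\alpha^2\le\|\mu_1\|_\alpha^2.
\]
So the potentials $U_\alpha^{\mu_j}$ are uniformly bounded. By Theorem~\ref{t-key}(a), the norms $\|\nu_j\|_\alpha$ are bounded, and hence so are the norms $\|\theta_j\|_\alpha$.

Pass to vague limits $\nu$ and $\theta$ in $\R^n$ along a subsequence, and apply (P2). We obtain $\|\nu-\theta\|_\alpha^2\le I$, $\theta\in\E_\alpha^+(Y)$ and $\theta(Y)=\langle U_\alpha^{\gamma_Y},\theta\rangle=1$. The measure $\nu$ has mass at most $1$ and is carried by the closed set $F\cup Y$. Also $\langle\varphi(1-v),\nu\rangle=0$ for all $\varphi\in C_c^\infty(\R^n)$, so $\nu(Y)=0$.

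It remains to exclude $\nu(F)<1$. In that case take any bounded $\tau\in\E_\alpha^+(F)$ and a small $t>0$. Since $C_\alpha(F)=\infty$, we can complete $\nu+t\tau$ to a probability measure on $F$ by adding a measure of arbitrarily small energy. Hence $\|\nu+t\tau-\theta\|_\alpha^2\ge I\ge\|\nu-\theta\|_\alpha^2$, which gives $\langle U_\alpha^{\nu-\theta},\tau\rangle\ge0$. With $\tau=\gamma_j$, \eqref{uF} yields $\nu(F)\ge\langle u_F,\theta\rangle=1$, a contradiction.\qed

\section{Proof of Theorem~\ref{t-all}}\label{s-all}

Let $P=1$, or $P=U_\alpha^\rho$ with $0\ne\rho\in\E_\alpha^+$. For compact $K$, let $\rho_K\in\E_\alpha^+(K)$ be, respectively, the equilibrium measure of $K$ or the balayage of $\rho$ onto $K$. Thus $U_\alpha^{\rho_K}\le P$, with equality n.e.\ on $K$ \cite{L}. The next lemma adapts a standard proof of Maz'ya's capacitary strong type inequality; see \cite{Ha}.

\begin{lemma}\label{l-strong}
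Let $E\subset D$ be a Borel set. Suppose that $\langle P,\nu\rangle\le M\|\rho_K\|_\alpha\|\nu\|_g$ for all compact $K\subset E$ and all $\nu\in\E_g^+(K)$. Then $\|\nu\|_\alpha\le4M\|\nu\|_g$ for all $\nu\in\E_g^+(E)$.
\end{lemma}

\begin{proof}
We may assume that $\nu\ne0$ has compact support in $D$. Put $s:=U_\alpha^\nu$. For finitely many $j\in\mathbb Z$ take compact sets $K_j\subset E\cap\{2^jP<s\le2^{j+1}P\}$, and put
\[
\tau:=\sum_j2^j\rho_{K_j},\qquad S:=\sum_j4^j\|\rho_{K_j}\|_\alpha^2=\sum_j4^j\langle P,\rho_{K_j}\rangle.
\]
Then $\|\tau\|_\alpha^2\le2\sum_{i\le j}2^{i+j}\langle P,\rho_{K_j}\rangle\le4S$ and $S\le\langle s,\tau\rangle\le\|\nu\|_\alpha\|\tau\|_\alpha$. So $S^{1/2}\le2\|\nu\|_\alpha$. Since the $K_j$ are disjoint and $g>0$, we have $\sum_j\|\nu|_{K_j}\|_g^2\le\|\nu\|_g^2$. Therefore
\[
\sum_j\langle s,\nu|_{K_j}\rangle\le2M\sum_j2^j\|\rho_{K_j}\|_\alpha\|\nu|_{K_j}\|_g\le4M\|\nu\|_\alpha\|\nu\|_g.
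\]
The supremum of the left-hand side over all choices of the $K_j$ is $\|\nu\|_\alpha^2$.
\end{proof}

\emph{Sufficiency.} By \eqref{capcomp}, $C_g(E)\le M$, so (C) holds and $\widehat G$ has a minimizer on $\K_1$. For compact $K\subset E$ and $\nu\in\E_g^+(K)$,
\[
\nu(K)^2\le C_g(K)\|\nu\|^2_g\le MC_\alpha(K)\|\nu\|^2_g.
\]
Lemma~\ref{l-strong} with $P=1$ gives $\E_g^+(E)\subset\E_\alpha$. Hence $\K\subset\E_\alpha$, and Lemma~\ref{l-red} applies.

\emph{Necessity.} Conditions (T) and (C) hold by Theorem~\ref{t-main}. We construct $E$ in three steps.

{\bf Step 1.} Given $\lambda\in\K_1$, take $f:=\beta\langle h,\lambda\rangle(1-h)-U_g^\lambda$. On $\K_1$, the functional $\widehat G(\nu)$ then differs by a constant from $\|\nu-\lambda\|_g^2+\beta\langle h,\nu-\lambda\rangle^2$. So $\lambda\in\E_\alpha$ by Lemma~\ref{l-red}. Every $\nu\in\K$ has finite mass, and the normalization of $\max(\nu,\lambda)$ lies in $\K_1$. Hence $\K\subset\E_\alpha$.

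Put $N(\nu):=\max\{1,\|\nu\|_g\}$. There is $M\ge1$ with
\begin{equation}\label{ub}
\nu(F)\le MN(\nu),\qquad\|\nu\|_\alpha\le MN(\nu)\qquad(\nu\in\K).
\end{equation}
The first bound comes from Lemma~\ref{l-tight}. If the second failed, there would be $\nu_k\in\K$ with $\|\nu_k\|_g\le1$ and $\|\nu_k\|_\alpha\ge4^k$. Then $\sum_{k\ge1}2^{-k}\nu_k$ would lie in $\K\setminus\E_\alpha$. By \eqref{ub}, Lemma~\ref{l-tight} and (P2), the functional $\nu\mapsto\langle\psi,\nu\rangle$ is strongly continuous on $\K$ for every $\psi\in H+\R$.

{\bf Step 2.} Put $\delta:=1/(2M^2)$ and $\rho_0:=0$. Given $\rho_k\in\K$, put $p_k:=U_g^{\rho_k}$ and $\psi_k:=1+\delta U_\alpha^{\rho_k}$, and let $\rho_{k+1}$ minimize $\|\nu\|_g^2-2\langle\psi_k,\nu\rangle$ on $\K$. By Lemma~\ref{l-var}(b),
\begin{equation}\label{iter}
p_{k+1}\le\psi_k\quad\rho_{k+1}\text{-a.e.},\qquad\rho_{k+1}=\sigma\ \text{ on }F\cap\{p_{k+1}<\psi_k\}.
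\end{equation}
Hence $\|\rho_{k+1}\|_g^2\le\langle\psi_k,\rho_{k+1}\rangle\le\bigl(M+\frac12N(\rho_k)\bigr)N(\rho_{k+1})$. By induction, $N(\rho_k)\le2M$ for all $k$.

The sequences $p_k$ and $\psi_k$ increase n.e. Indeed, $p_0\le p_1$. If $p_{k-1}\le p_k$, then $\psi_{k-1}\le\psi_k$ by Lemma~\ref{l-comp}. Put $z:=(p_k-p_{k+1})^+$. At $\rho_k$-almost every point of $\{z>0\}$ we have $p_{k+1}<p_k\le\psi_k$. So $\rho_k\le\rho_{k+1}$ on $\{z>0\}$ by \eqref{iter}, and $\|z\|^2\le\langle z,\rho_k-\rho_{k+1}\rangle\le0$.

It follows that $\|\rho_l-\rho_k\|_\kappa^2\le\|\rho_l\|_\kappa^2-\|\rho_k\|_\kappa^2$ for $l\ge k$ and for both kernels. Thus $(\rho_k)$ is Cauchy in both norms. By the last assertion of Step~1, it converges in both to the same $\rho\in\K$. Also $\rho\ne0$, because $\rho_1=\gamma\ne0$. Put
\[
p:=U_g^\rho,\qquad P:=U_\alpha^\rho,\qquad E:=F\cap\{p\ge1+\delta P\}.
\]
Then $C_g(E)\le\|p\|^2<\infty$, while $p_k\uparrow p$ and $\psi_k\uparrow1+\delta P$ n.e. Up to polar sets, $F\setminus E$ is the increasing union of the sets $F\cap\{p<\psi_k\}$, and on these $\sigma=\rho_{k+1}$. By \eqref{ub}, the mass and the Riesz norm of $\sigma|_{F\setminus E}$ are at most $2M^2$.

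{\bf Step 3.} Let $K\subset E$ be compact, and put $z:=\min(p,U_\alpha^{\rho_K})\in H_0$. Then $z\ge\delta P$ n.e.\ on $K$. By \eqref{min},
\[
\|z\|^2\le(p,z)=\langle z,\rho\rangle\le\langle U_\alpha^{\rho_K},\rho\rangle=\|\rho_K\|_\alpha^2.
\]
So $\delta\langle P,\nu\rangle\le\|\rho_K\|_\alpha\|\nu\|_g$ for $\nu\in\E_g^+(K)$. Lemma~\ref{l-strong} gives $\|\nu\|_\alpha\le4\delta^{-1}\|\nu\|_g$ on $\E_g^+(E)$, and hence $C_g(K)\le16\delta^{-2}C_\alpha(K)$. Since $C_g(E)<\infty$, \eqref{capcomp} follows with a new constant.\qed

\section{An example}\label{s-ex}

The following condenser appears in \cite[Example~14.3]{DHSZ}, for $n=3$ and with surface measure as a constraint. We determine when the constraint can be dropped.

\begin{exm}
Let $1<\alpha\le2$, $D=B(0,1)$, $z=(1,0,\dots,0)$ and $F=\partial B(z/2,1/2)\setminus\{z\}$. Let $\sigma=\infty$ and $f=0$. Then
\begin{align*}
\text{Problem~\ref{pG} is solvable}&\iff2\alpha<n+1,\\
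\text{Problem~\ref{pR} is solvable}&\iff3\alpha<n+2.
\end{align*}
Thus a Newtonian minimizer exists exactly when $n\ge5$. For $n=3$ and $5/3\le\alpha<2$, the hypotheses of \cite[Theorems~5.2, 5.4]{DHSZ} hold and a Green minimizer exists, but there is no Riesz minimizer.
\end{exm}

\begin{proof}
Here $Y$ is not thin at infinity, and $3\alpha<n+2$ implies $2\alpha<n+1$. By Theorems~\ref{t-green} and~\ref{t-main}, it suffices to show that (C) is equivalent to $2\alpha<n+1$, and (W) to $3\alpha<n+2$.

\emph{Lower bounds.} Let $r<1/2$, and let $v$ be a test function for $(F\cap B(z,r),Y\cap B(z,r))$. For $y'\in\R^{n-1}$ with $0<|y'|<r/2$, the line $\R\times\{y'\}$ meets $F$ and $\partial D$ inside $B(z,r)$ at points at most $2|y'|^2$ apart. On these lines we use the inequality
\[
|\varphi(t)-\varphi(t')|^2\lesssim|t-t'|^{\alpha-1}\int_\R|\xi|^\alpha|\widehat\varphi(\xi)|^2\,d\xi,\qquad\varphi\in C_c^\infty(\R).
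\]
Apply it to smooth approximations of $v_0$ converging in $H$ and n.e., and integrate in $y'$. Polar sets have zero surface measure on spheres, since $\alpha>1$. So Plancherel's theorem and Fatou's lemma give
\[
\|v\|^2\gtrsim\int_{|y'|<r/2}|y'|^{2-2\alpha}\,dy'\gtrsim r^{n+1-2\alpha}.
\]
If $2\alpha\ge n+1$, the integral diverges and (C) fails. In any case $c^\infty(x,2r)\gtrsim r^{n+1-2\alpha}$ for $|x-z|<r$. Hence $W^\infty\gtrsim\int_0^{1/2}r^{n+1-3\alpha}\,dr$, which diverges if $3\alpha\ge n+2$.

\emph{Upper bounds.} Let $d_1$ and $d_2$ be the distances to $B(z/2,1/2)$ and to $Y$. Put $d:=d_1+d_2$ and $v:=d_2/d$. Then $v=1$ on $F$, $v=0$ on $Y\setminus\{z\}$, and $|v(y)-v(y')|\le\min\{1,|y-y'|/d(y)\}$. Hence $\Gamma(v)\lesssim d^{-\alpha}$. Moreover,
\[
d(y)\gtrsim|y-z|^2+\bigl|1-|y|\bigr|\quad(|y|\le2),\qquad\Gamma(v)(y)\lesssim|y|^{-n-\alpha}\quad(|y|>2).
\]
The part of the measure $\tau:=\Gamma(v)\,dy$ outside $B(z,1)$ thus has finite mass and finite Riesz energy.

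For $s=2^{-k}$, $k\ge1$, let $\tau_s$ be the restriction of $\tau$ to $\{s\le|y-z|<2s\}$. Let $m_{t,s}$ be surface measure on $\{|y|=t\}\cap B(z,2s)$. Its mass is $\lesssim s^{n-1}$, and its Riesz energy is $\lesssim s^{n+\alpha-2}$. Since $\tau_s\lesssim\int_0^2(s^2+|1-t|)^{-\alpha}m_{t,s}\,dt$, we obtain
\[
\tau_s(\R^n)\lesssim s^{n+1-2\alpha},\qquad\|\tau_s\|_\alpha\lesssim s^{(n+2-3\alpha)/2}.
\]
If $2\alpha<n+1$, then $\|v\|^2=\tau(\R^n)<\infty$, so $v\in H_0$ and (C) holds.

If $3\alpha<n+2$, then also $\tau\in\E_\alpha$. Let $\eta$ be the cutoff from Lemma~\ref{l-loc}, and let $\bar v$ be the mean of $v$ over $B(x,3r)$. By the Poincar\'e inequality,
\[
c^\infty(x,r)\le\|\eta(v-\bar v)\|^2\lesssim\int_{B(x,3r)}\bigl(\Gamma(v)+r^{-\alpha}(v-\bar v)^2\bigr)\,dy\lesssim\tau(B(x,3r)).
\]
Now (W) follows from \eqref{wolff}.
\end{proof}

\end{document}
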